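\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathscr P}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\Zs}{\mathsf Z}
\newcommand{\Law}{\mathcal L}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact Aggregation by Finitely Many Moments\\ in Mean Field Games with Common Noise}
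\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Krusell--Smith method replaces the population distribution in a Mean Field Game with common noise by finitely many moments. We show that this reduction can be exact without any algebraic aggregation property and without small noise. We consider discounted, displacement monotone games in discrete time, with either absolutely continuous individual shocks or stable individual dynamics coupled through finitely many prices. If the common noise is a finite Markov chain, then finitely many generic moments obey an exact, H\"older continuous law of motion along the rational expectations equilibrium. For patient players in the stationary regime, any $k>h/\lambda$ generic moments obey an exact measurable law of motion, where $h$ is the entropy rate of the noise and $\lambda$ is the rate at which the equilibrium forgets its initial distribution. The ratio $h/\lambda$ cannot be lowered. If the common noise has a continuum of values, exact aggregation can fail. With absolutely continuous individual shocks, the error of $k$ moments still decays faster than every exponential in $k$.
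\end{abstract}

\noindent\textbf{Key words.} mean field games, common noise, Krusell--Smith method, dimension reduction, displacement monotonicity, exponential attractors.

\smallskip
\noindent\textbf{AMS subject classifications.} 91A16, 49N80, 91B69, 37L30.

\section{Introduction}

Mean Field Games (MFG), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe a continuum of players who interact through their distribution. In macroeconomics they are called heterogeneous agent models. When all players are exposed to a common noise, the distribution moves randomly and becomes a state variable of each player's problem. The Bellman equation is then the \emph{master equation} \cite{CDLL}, which is posed on a space of probability measures.

The standard way around this difficulty is due to Krusell and Smith \cite{KS}. Players follow only a finite vector of moments of the distribution, and they believe that this vector and the current shock form a Markov process. In simulations with a two-state shock, Krusell and Smith found such beliefs to be very accurate. Han, Yang and E \cite{HYE} obtained better accuracy with \emph{generalized moments}, that is, integrals of non-polynomial test functions. Scheidegger and Schaab \cite{SS} use learned low-dimensional embeddings. These findings are numerical, and the recent account \cite{Sch} stresses that approximate aggregation is not a general theorem. Moll and Ryzhik \cite{MR} point out that the whole distribution remains a state variable even when the costs involve only a few prices. For this reason they propose to give up rational expectations.

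This leaves a basic question. \emph{Can finitely many moments be an exact state variable for a nonlinear rational expectations equilibrium with common noise, and how many are needed?} The exact reductions that we know of rest on special structure, as in linear-quadratic models. Lasry, Lions and Seeger \cite{LLS} give algebraic conditions under which deterministic games reduce to finitely many moments. They note that these conditions may fail for systems with noise, and they treat a noisy example by a small-noise expansion. Chipeniuk, Katz and Walker \cite{CKW} study approximate aggregation in the growth model through the shape of the savings function. Ahn et al.\ \cite{Ahn} apply model reduction to a linearized economy.

The goal of this paper is to answer the question for monotone games in discrete time, with no algebraic structure and with shocks of any size. The answer depends on the common noise.
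\begin{itemize}
\item If the noise takes finitely many values, then for every discount factor, finitely many generic moments follow an exact H\"older continuous law of motion (Theorem \ref{exact}). For stable individual dynamics coupled through prices, the number of moments does not depend on the dimension of the individual state.
\item In the stationary regime of a game with patient players, $k$ moments suffice when $k$ exceeds the entropy rate of the noise divided by the contraction rate of the equilibrium. This threshold is sharp (Theorem \ref{entropy}).
\item If the noise ranges over a subset of $\R^q$, exact aggregation can be impossible. Yet $k$ moments determine the distribution up to an error that is super-exponentially small in $k$ (Theorem \ref{approx}). For comparison, a histogram with $k$ cells in $\R^d$ has resolution $k^{-1/d}$.
\end{itemize}
The point is that moments need not separate all probability measures. They only have to separate the measures that the equilibrium can reach, and these form a set of very small metric entropy.

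Our monotonicity assumption is a strict, discrete-time form of the weak monotonicity condition of Ahuja \cite{Ahuja}, also called displacement monotonicity \cite{GMMZ}. As in those papers, it yields Lipschitz bounds on the equilibrium feedback, and we obtain them from a variational inequality as in \cite{Mey}. Long-time stability of monotone games in continuous time is studied in \cite{CM,CMY}. The other tools come from dynamical systems. We adapt the construction of exponential attractors \cite{EFNT,EMZ}, entropy estimates for driven systems \cite{CV}, and the dimension bound for systems that contract on average \cite{NSB}. The passage from small dimension to injectivity of generic linear maps goes back to Ma\~n\'e \cite{Mane}; see \cite{HK} for H\"older inverses and \cite{ABDKR,BGS} for almost sure versions. We prove the versions that we need. To our knowledge, these tools have not been applied to the aggregation problem before.

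Section \ref{model} describes the game and defines exact aggregation. Section \ref{motion} constructs the equilibrium law of motion. Section \ref{main} contains the three theorems and their proofs, and Section \ref{lemmas} proves the lemmas used there. Section \ref{summary} discusses the scope of the results.

\section{Model}\label{model}

\subsection{MFG with Common Noise}
Let $D\subset\R^d$ be a closed cube of side $R$ and diameter $R_0$, and let $K\subset\R^{d'}$ be compact and convex. We write $\PP$ for the compact space of probability measures on $D$ with the Wasserstein distance $W_1$, and $\la f,m\ra=\int f\,dm$.

The \emph{common noise} takes values in a compact metric space $(\Zs,\varrho)$ and satisfies
\[
Z_{t+1}=G(Z_t,\omega_{t+1}),\qquad Z_0=z_0,
\]
where the $\omega_t$ are i.i.d.\ and each $G(\cdot,\omega)$ is $1$-Lipschitz. Every finite Markov chain has this form, with the discrete metric. So does a stable scalar autoregression of order one with bounded innovations.

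The \emph{individual noise} is an i.i.d.\ sequence $(\eps_t)$. The initial state $X_0$ has law $m_0\in\PP$ and is measurable for a $\sigma$-field $\F_0$. We take $\F_0$, $(\omega_t)$ and $(\eps_t)$ independent, and set
\[
\G_t=\sigma(\omega_1,\dots,\omega_t),\qquad \F_t=\F_0\vee\G_t\vee\sigma(\eps_1,\dots,\eps_t).
\]
A \emph{control} is a $K$-valued $(\F_t)$-adapted sequence $\alpha$. A \emph{flow} is a $\PP$-valued $(\G_t)$-adapted sequence $\mu$. For a discount factor $\beta\in(0,1)$, the state and the cost are
\begin{equation}\label{state}
X_{t+1}=A(Z_{t+1})\alpha_t+b(Z_{t+1},\eps_{t+1}),\qquad
J(\alpha\,|\,\mu)=\E\sum_{t\ge0}\beta^t\ell(X_t,\alpha_t,\mu_t,Z_t).
\end{equation}
Here $A(z)$ is a $d\times d'$ matrix, and $A(z)K+b(z,e)\subset D$ for all $z,e$. One may think of $\alpha_t$ as the stock carried into the next period and of $K$ as a borrowing constraint.

\medskip\noindent\textbf{Problem Definition.} An \emph{equilibrium} from $(m_0,z_0)$ is a control $\alpha$ that minimizes $J(\cdot\,|\,m)$, where $m_t=\Law(X_t\,|\,\G_t)$ is the flow generated by $\alpha$ itself.
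\medskip

Write $\nabla\ell=(\ell_x,\ell_a)$. The following two assumptions hold throughout.

\begin{itemize}
\item[(A1)] (Lipschitz data) The cost $\ell$ is continuous, and differentiable in $(x,a)$. There is $L$ such that $\|A(z)\|\le L$, the maps $A$ and $b(\cdot,e)$ are $L$-Lipschitz, and $\nabla\ell$ is $L$-Lipschitz in each of its four arguments.
\item[(A2)] (Monotonicity) There is $c>0$ such that, for all $z$ and all $D\times K$-valued random variables $(\xi,\zeta)$ and $(\xi',\zeta')$,
\[
\E\Big[\big(\nabla\ell(\xi,\zeta,\Law(\xi),z)-\nabla\ell(\xi',\zeta',\Law(\xi'),z)\big)\cdot(\xi-\xi',\zeta-\zeta')\Big]\ge c\,\E|\zeta-\zeta'|^2 .
\]
\end{itemize}

Some results use one of two further conditions.

\begin{itemize}
\item[(B1)] (Absolutely continuous individual shocks) Each $b(z,\eps_1)$ has a density $\rho_z$, and $\sup_z\|\rho_z(\cdot+y)-\rho_z\|_{L^1}\to0$ as $y\to0$. The last requirement is automatic when $\Zs$ is finite.
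\item[(B2)] (Prices and individual stability) The set $\Zs$ is finite, and $\ell(x,a,m,z)=\ell_0(x,a,\pi(m),z)$, where $\pi:\PP\to\R^{n_\pi}$ is $1$-Lipschitz and $\nabla\ell_0$ is $L$-Lipschitz in the price. Moreover $\ell$ is $\kappa$-strongly convex in $a$, $\ell_a$ is $\gamma$-Lipschitz in $x$, $\ell_x$ is $\gamma$-Lipschitz in $a$, and
\[
\theta_0:=\bar A\gamma/\kappa<1,\qquad\text{where }\bar A=\max_z\|A(z)\|.
\]
\end{itemize}

\begin{remark}
A basic example is $\ell=\frac12|a-x|^2+f(x,m,z)$, where
\[
\E\big[(f_x(\xi,\Law(\xi),z)-f_x(\xi',\Law(\xi'),z))\cdot(\xi-\xi')\big]\ge c'\,\E|\xi-\xi'|^2
\]
for some $c'>0$. Then (A2) holds with $c=c'/(1+c')$. Here $\kappa=\gamma=1$, so $\theta_0<1$ says that the stock depreciates. Condition (B2) allows individual shocks with finitely many values.
\end{remark}

\subsection{Exact Aggregation}
Given a bounded Borel function $\varphi:D\to\R^k$, we call $s_t=\la\varphi,m_t\ra$ the vector of \emph{moments}. We equip the space $\R^k$ of moments with the maximum norm.

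\begin{definition}\label{def}
The function $\varphi$ \emph{aggregates the equilibrium exactly} if there are Borel maps $\Gamma$ and $\hat\ell$ such that, almost surely and for all $t\ge0$,
\begin{equation}\label{closure}
s_{t+1}=\Gamma(s_t,Z_t,Z_{t+1}),\qquad \ell(\cdot,\cdot,m_t,Z_t)=\hat\ell(\cdot,\cdot,s_t,Z_t).
\end{equation}
\end{definition}

In that case each player faces a control problem with state $(X_t,s_t,Z_t)$. A player who forecasts with $\Gamma$ makes no error, so the equilibrium is both a Krusell--Smith equilibrium and a rational expectations equilibrium.

When $\Zs$ is finite and $m_0$ is deterministic, only countably many measures occur, and measurability of $\Gamma$ is a weak requirement. We will therefore prove a uniform modulus of continuity in that setting.

\section{The Equilibrium Law of Motion}\label{motion}

For processes and flows we use the notation
\[
\|\alpha\|^2=\E\sum_t\beta^t|\alpha_t|^2,\qquad \|\mu-\mu'\|^2=\E\sum_t\beta^tW_1(\mu_t,\mu'_t)^2 .
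\]
Controls form a closed convex subset of the Hilbert space $\HH$ of adapted sequences with $\|\alpha\|<\infty$. The letter $C_0$ denotes constants that depend only on $L$ and $c$. The letter $C$ denotes constants that may depend on all the data.

\begin{proposition}\label{wp}
There is a unique equilibrium from every $(m_0,z_0)$. It has the form $\alpha_t=\alpha^*(X_t,m_t,Z_t)$, and the feedback $\alpha^*$ is optimal against $(m_t)$ from every initial state. Moreover,
\begin{equation}\label{lipfb}
|\alpha^*(x,m,z)-\alpha^*(x',m',z')|\le C_0\big(|x-x'|+W_1(m,m')\big)+C\varrho(z,z').
\end{equation}
Two equilibrium flows with the same $z_0$ satisfy
\begin{equation}\label{lipflow}
\E\sum_t\beta^tW_1(m_t,m_t')^2\le C_0^2\,W_1(m_0,m_0')^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: existence and uniqueness.} In (A2), let the two pairs equal $(x,a)$ and $(x',a')$ on an event of probability $\delta$. Off this event let them coincide, with first component of conditional law $m$. Dividing by $\delta$ and letting $\delta\to0$ gives
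\begin{equation}\label{frozen}
\big(\nabla\ell(x,a,m,z)-\nabla\ell(x',a',m,z)\big)\cdot(x-x',a-a')\ge c|a-a'|^2 .
\end{equation}
Thus $J(\cdot\,|\,\mu)$ is convex. Writing $\ell(t)=\ell(X_t,\alpha_t,\mu_t,Z_t)$, its gradient in $\HH$ is
\[
(\cA^\mu\alpha)_t=\ell_a(t)+\beta\,\E\big[A(Z_{t+1})^\top\ell_x(t+1)\,\big|\,\F_t\big].
\]
So $\alpha$ is optimal if and only if it solves the variational inequality $\la\cA^\mu\alpha,\alpha'-\alpha\ra_\HH\ge0$ for all controls $\alpha'$. Equivalently, almost surely,
\begin{equation}\label{euler}
(\cA^\mu\alpha)_t\cdot(a-\alpha_t)\ge0\qquad\text{for all }t\ge0,\ a\in K.
\end{equation}
Let $\cA\alpha=\cA^m\alpha$, with $m$ the flow generated by $\alpha$. Equilibria are the solutions of the variational inequality for $\cA$.

Since $W_1(m_t,m'_t)\le\E[|X_t-X_t'|\,|\,\G_t]$, the operator $\cA$ is Lipschitz. For two controls with the same $X_0$ we have $\Delta X_{t+1}=A(Z_{t+1})\Delta\alpha_t$, where $\Delta$ denotes a difference. Applying (A2) conditionally on $\G_t$, we obtain
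\[
\la\cA\alpha-\cA\alpha',\alpha-\alpha'\ra_\HH=\sum_t\beta^t\,\E\big[\Delta\nabla\ell(t)\cdot(\Delta X_t,\Delta\alpha_t)\big]\ge c\|\alpha-\alpha'\|^2 .
\]
The same holds for $\cA^\mu$ by \eqref{frozen}. For small $\delta>0$, projecting $\alpha-\delta\cA\alpha$ onto the set of controls is therefore a contraction, and likewise for $\cA^\mu$. Hence both variational inequalities have unique solutions.

We record a standard estimate. If $\alpha,\alpha'$ solve the variational inequalities for operators $\cB,\cB'$, and $\cB$ is $c$-strongly monotone, then adding the two inequalities gives
\begin{equation}\label{stab}
c\|\alpha-\alpha'\|\le\|\cB\alpha'-\cB'\alpha'\|.
\end{equation}

\emph{Step 2: a single player.} Let $\alpha^{x,z,\mu}$ and $X^{x,z,\mu}$ be the optimal control and state against $\mu$ when $X_0=x$ and $Z_0=z$. Two copies of the common noise driven by the same $(\omega_t)$ satisfy $\varrho(Z_t,Z_t')\le\varrho(z,z')$. So (A1) and \eqref{stab} give
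\begin{equation}\label{indiv}
\|\alpha^{x,z,\mu}-\alpha^{x',z',\mu'}\|+\|X^{x,z,\mu}-X^{x',z',\mu'}\|\le C_0\big(|x-x'|+\|\mu-\mu'\|\big)+C\varrho(z,z').
\end{equation}
In particular these processes have versions that are jointly measurable in $x$. By \eqref{euler}, $\alpha^{X_0,z,\mu}$ is optimal from a random $X_0$. The equilibrium flow from $(m,z)$ is thus the unique solution of
\[
\mu_t=\int\Law(X_t^{x,z,\mu}\,|\,\G_t)\,m(dx),\qquad t\ge0.
\]
It depends only on $(m,z)$, and we call it $\mu^{m,z}$. Set $\alpha^*(x,m,z)=\alpha_0^{x,z,\mu^{m,z}}$.

\emph{Step 3: Lipschitz bounds.} Let $\mu=\mu^{m,z}$, and let $X_0'$ have law $m'$. Let $\nu$ be the flow generated by $\tilde\alpha=\alpha^{X_0',z',\mu}$. Integrate \eqref{indiv} against an optimal coupling of $m$ and $m'$ and use Minkowski's inequality. This gives
\[
\|\nu-\mu\|\le C_0W_1(m,m')+C\varrho(z,z').
\]
In the game started from $(X_0',z')$, the control $\tilde\alpha$ solves the inequality for $\cA^\mu$, and
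\[
\|\cA\tilde\alpha-\cA^\mu\tilde\alpha\|=\|\cA^\nu\tilde\alpha-\cA^\mu\tilde\alpha\|\le C_0\|\nu-\mu\|.
\]
By \eqref{stab}, the equilibrium of this game is within $C_0\|\nu-\mu\|$ of $\tilde\alpha$. Hence $\|\mu^{m',z'}-\nu\|\le C_0\|\nu-\mu\|$. This proves \eqref{lipflow}, and \eqref{lipfb} follows from \eqref{indiv}.

\emph{Step 4: the Markov property.} Freeze $\omega_1,\dots,\omega_t$. For almost every value, the equilibrium shifted by $t$ satisfies \eqref{euler} for the game started from $(m_t,Z_t)$, with initial $\sigma$-field $\F_0\vee\sigma(\eps_1,\dots,\eps_t)$. By uniqueness, the shifted flow is $\mu^{m_t,Z_t}$ and $\alpha_t=\alpha^*(X_t,m_t,Z_t)$. The same argument applies to the optimal control from any initial state $x$.
\end{proof}

It follows that the equilibrium flow satisfies $m_{t+1}=T_{Z_t,Z_{t+1}}(m_t)$, where
\begin{equation}\label{T}
T_{z,z'}(m)=\Law\big(A(z')\alpha^*(\xi,m,z)+b(z',\eps_1)\big),\qquad \xi\sim m\text{ independent of }\eps_1 .
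\end{equation}
This map is Lipschitz in $(m,z,z')$, with constant $L_T=2LC_0$ in $m$. It need not be a contraction.

\begin{lemma}\label{lyap}
Fix $z_0$. Consider either two equilibria, or two optimal controls against the same flow, with initial states $X_0$ and $X_0'$. Then $Q_t=\E[\Delta\ell_x(t)\cdot\Delta X_t]$ satisfies
\[
Q_t\ge\beta Q_{t+1}+c\,\E|\Delta\alpha_t|^2\qquad\text{and}\qquad Q_t\ge c\,\E|\Delta\alpha_t|^2 .
\]
\end{lemma}

\begin{proof}
Test \eqref{euler} for each control with the other one and add. We get $\E[\Delta\ell_a(t)\cdot\Delta\alpha_t]+\beta Q_{t+1}\le0$. The first inequality now follows from (A2) or \eqref{frozen}. Since $(Q_t)$ is bounded and $\beta<1$, iterating it gives the second.
\end{proof}

\section{Exact and Approximate Aggregation}\label{main}

We draw the test functions from a fixed distribution that depends only on $D$. Let $\sigma=d+2$, let $g_{ij},g'_{ij}$ be independent standard Gaussian variables, and set
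\begin{equation}\label{phi}
\varphi_i(x)=\sum_{j\in\mathbb Z^d}(1+|j|)^{-\sigma}\big(g_{ij}\cos(j\cdot x/R)+g_{ij}'\sin(j\cdot x/R)\big),\qquad i\ge1 .
\end{equation}
The phrase \emph{for almost every $\varphi$} refers to the law of $(\varphi_1,\dots,\varphi_k)$. Since $\sigma-1>d$, we have $\E\Lip(\varphi_i)<\infty$. For $m,m'\in\PP$, the variables $\la\varphi_i,m-m'\ra$ are independent centered Gaussians with variance
\[
\|m-m'\|_*^2:=\sum_j(1+|j|)^{-2\sigma}\,\big|\la e^{\mathrm i j\cdot x/R},m-m'\ra\big|^2 .
\]
Therefore, for $m\neq m'$ and $u>0$,
\begin{equation}\label{small}
\mathbb P\big(|\la\varphi,m-m'\ra|\le u\big)\le\big(u/\|m-m'\|_*\big)^k .
\end{equation}

The sets of distributions that can occur after $n$ periods are
\[
\cK_0=\PP,\qquad \cK_{n+1}=\bigcup_{z,z'\in\Zs}T_{z,z'}(\cK_n).
\]
They are compact and decrease with $n$. We need two lemmas, which are proved in Section \ref{lemmas}. The first says that the law of motion contracts up to finitely many statistics.

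\begin{lemma}\label{squeeze}
Assume (B1) and let $\theta\in(0,1)$ be arbitrary, or assume (B2) and let $\theta=(1+\theta_0)/2$. Then there are $M$, $L_\Pi$ and $L_\Pi$-Lipschitz maps $\Pi_{z,z'}:\PP\to\R^M$ such that
\[
W_1\big(T_{z,z'}m,T_{z,z'}m'\big)\le\theta\,W_1(m,m')+|\Pi_{z,z'}(m)-\Pi_{z,z'}(m')|
\]
for all $m,m',z,z'$. Under (B2), $M$ and $L_\Pi$ depend only on $L,c,\kappa,\theta_0,n_\pi$ and $\#\Zs$.
\end{lemma}

Let $\theta_1>\theta$. If $S\subset\PP$ has diameter at most $r$, then $\Pi_{z,z'}(S)$ lies in a cube of side $L_\Pi r$. Cut this cube into cubes of diameter at most $(\theta_1-\theta)r$. We obtain a number $N_0$, depending only on $M$, $L_\Pi$ and $\theta_1-\theta$, such that
\begin{equation}\label{split}
T_{z,z'}(S)\text{ is covered by }N_0\text{ sets of diameter at most }\theta_1r .
\end{equation}

The second lemma converts covers into separation by moments.

\begin{lemma}\label{sep}
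\emph{(i)} On $\PP$ we have $C^{-1}\|m-m'\|_*\le W_1(m,m')\le C\|m-m'\|_*^{1/\sigma}$. On a set of measures whose densities are bounded in every Sobolev space $H^p(\R^d)$, the exponent $1/\sigma$ can be replaced by any number in $(0,1)$.

\emph{(ii)} Suppose $S\subset\PP$ is covered by $N$ sets of diameter at most $r$. Let $\Lambda\ge1$ and $\delta>0$. Outside an event of probability at most $N^2(3\Lambda r/\delta)^k$, the following holds. If $\max_{i\le k}\Lip(\varphi_i)\le\Lambda$, then for all $m,m'\in S$,
\[
|\la\varphi,m-m'\ra|\le r\quad\Longrightarrow\quad\|m-m'\|_*\le\delta+Cr .
\]
Here $C$ depends only on $D$.
\end{lemma}

\subsection{Finitely Many Shocks}

\begin{theorem}[Exact aggregation]\label{exact}
Let $\Zs$ be finite and assume (B1) or (B2). There is $d_*<\infty$ with the following property. Every $m_0\in\PP$ belongs to a compact set $\cE\subset\PP$ that is invariant under all the maps $T_{z,z'}$. For every $k>2d_*$, every $0<\eta<(1-2d_*/k)/\sigma$ and almost every $\varphi$, there is $C$ such that
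\begin{equation}\label{holder}
W_1(m,m')\le C|\la\varphi,m-m'\ra|^\eta,\qquad m,m'\in\cE .
\end{equation}
Such a $\varphi$ aggregates exactly every equilibrium that starts in $\cE$. The relations \eqref{closure} and
\[
\alpha^*(\cdot,m_t,Z_t)=\hat\alpha(\cdot,s_t,Z_t)
\]
hold along every sequence of shocks, with maps $\Gamma$ and $\hat\alpha$ that are $\eta$-H\"older in $s\in\R^k$. Furthermore:
\begin{enumerate}
\item[(a)] Under (B2), $d_*$ depends only on $L,c,\kappa,\theta_0,n_\pi$ and $\#\Zs$. It does not depend on $d$, on $\beta$, or on the laws of the noises.
\item[(b)] If $m_0$ and all $b(z,\eps_1)$ have densities in $C^\infty(\R^d)$, then every $\eta<1-2d_*/k$ is allowed.
\item[(c)] Along the equilibrium from any other initial law, the errors
\[
|s_{t+1}-\Gamma(s_t,Z_t,Z_{t+1})|\quad\text{and}\quad\sup_x|\alpha^*(x,m_t,Z_t)-\hat\alpha(x,s_t,Z_t)|
\]
decay exponentially in $t$, uniformly in the initial law and in the shocks.
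\end{enumerate}
\end{theorem}

\begin{proof}
Take $\theta$ from Lemma \ref{squeeze}, with $\theta=1/2$ in case (B1). Put
\[
\theta_1=\frac{1+\theta}2,\qquad N=N_0(\#\Zs)^2,\qquad r_n=R_0\theta_1^n,\qquad d_*=\frac{\log N}{\log(1/\theta_1)} .
\]
This choice gives (a). By \eqref{split} and induction, $\cK_n$ is covered by $N^n=(R_0/r_n)^{d_*}$ sets of diameter at most $r_n$. Choose $V_n\subset\cK_n$ with at most $N^n$ points, such that every point of $\cK_n$ is within $r_n$ of $V_n$. We may take $V_0=\{m_0\}$.

Let $\cE$ be the closure of the set of images of points of $V_n$ under compositions of $j$ maps $T_{z,z'}$, for all $n,j\ge0$. Then $\cE$ is compact and invariant, and it contains $m_0$. The points with $n+j\ge i$ lie in $\cK_i$. The number of remaining points is at most
\[
\sum_{n+j<i}N^n(\#\Zs)^{2j}\le i^2N^i .
\]
So $\cE$ is covered by $(1+i^2)N^i$ sets of diameter at most $r_i$.

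Fix $0<\eta'<1-2d_*/k$. Apply Lemma \ref{sep}(ii) to these covers with $\Lambda=i$ and $\delta=r_i^{\eta'}$. The exceptional probabilities are at most
\[
C(1+i^2)^2\,i^k\,r_i^{\,k(1-\eta')-2d_*},
\]
and they are summable. By the Borel--Cantelli lemma, for almost every $\varphi$ and all large $i$,
\[
m,m'\in\cE,\quad|\la\varphi,m-m'\ra|\le r_i\quad\Longrightarrow\quad\|m-m'\|_*\le Cr_i^{\eta'} .
\]
Since $(r_i)$ is geometric and $\cE$ is bounded, it follows that $\|m-m'\|_*\le C|\la\varphi,m-m'\ra|^{\eta'}$ on $\cE$. Lemma \ref{sep}(i) now gives \eqref{holder}. It also gives (b), because $\cE\subset\{m_0\}\cup\cK_1$ and each element of $\cK_1$ is the convolution of some $\rho_{z'}$ with a probability measure.

Let $\Psi$ be the inverse of $m\mapsto\la\varphi,m\ra$ on $\cE$. For $s\in\la\varphi,\cE\ra$, define
\begin{equation}\label{decode}
\begin{gathered}
\Gamma(s,z,z')=\la\varphi,T_{z,z'}\Psi(s)\ra,\qquad \hat\alpha(x,s,z)=\alpha^*(x,\Psi(s),z),\\
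\hat\ell(x,a,s,z)=\ell(x,a,\Psi(s),z).
\end{gathered}
\end{equation}
The required identities hold because $m_t$ stays in $\cE$. The map $\Gamma$ is $\eta$-H\"older, and $\hat\alpha$ is Lipschitz for the metric $|x-x'|+|s-s'|^\eta$. Extend both coordinatewise to all $s\in\R^k$ by McShane's formula, and project the extension of $\hat\alpha$ onto $K$. This preserves the regularity.

For (c), note that any equilibrium has $m_t\in\cK_t$. So some $\bar m\in V_t\subset\cE$ satisfies $W_1(m_t,\bar m)\le r_t$. Both errors vanish at $\bar m$, and hence they are at most $Cr_t^\eta$ at $m_t$.
\end{proof}

\subsection{The Number of Moments}

Let $(Z_t)$ be an irreducible finite Markov chain, with transition matrix $p$ and invariant law $\bar p$. Its entropy rate is
\[
h=-\sum_{z,z'}\bar p(z)\,p(z,z')\log p(z,z').
\]
We say that the equilibrium \emph{contracts at rate} $\lambda>0$ if there is $C$ such that
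\begin{equation}\label{contract}
\E\,W_1(m_t,m_t')^2\le Ce^{-2\lambda t}
\end{equation}
for any two equilibria with the same $z_0$. Monotonicity implies this when the players are patient.

\begin{lemma}\label{patient}
Let $c_1=c/\big(L^2(4L+L^2/c)\big)$. If $\beta>1-c_1$, then \eqref{contract} holds with $2\lambda=\log(\beta+c_1)$.
\end{lemma}

Neither (B1) nor (B2) is needed for the first part of the next theorem.

\begin{theorem}[Entropy threshold]\label{entropy}
\emph{(i)} Suppose that \eqref{contract} holds. Then the Markov process $(m_t,Z_t)$ has a unique invariant law. If $k>h/\lambda$, almost every $\varphi$ aggregates exactly the stationary equilibrium, that is, the equilibrium started from this law. In particular, one moment suffices when $h<\lambda$.

\emph{(ii)} For every integer $n\ge2$ there is a game satisfying (A1), (A2), (B1) and \eqref{contract}, with $h/\lambda=n$, whose stationary equilibrium is not aggregated exactly by any bounded Borel $\varphi$ with $k<n$.
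\end{theorem}

\begin{proof}[Proof of (i)]
Let $(Z_t)_{t\in\mathbb Z}$ be stationary. Fix a measure at time $-n$, the same for all $n$, and let $m^{(n)}$ be its image at time $0$ under the maps $T_{Z_t,Z_{t+1}}$. For $n'>n$, condition on the shocks up to time $-n$ and apply \eqref{contract}. We see that $(m^{(n)})$ is Cauchy in mean square, and that its limit $m_0$ satisfies
\[
\E\,W_1(m_0,m^{(n)})^2\le Ce^{-2\lambda n}.
\]
By continuity of $T$, the law of $(m_0,Z_0)$ is invariant. Starting from any invariant law at time $-n$ and applying \eqref{contract} again shows that this law is the only one.

Choose $\lambda'<\lambda$ and $h'>h$ with $k\lambda'>h'$. By the Chebyshev inequality and the Borel--Cantelli lemma, $W_1(m_0,m^{(n)})\le e^{-\lambda'n}$ for all large $n$, almost surely. By the ergodic theorem, the word $(Z_{-n},\dots,Z_0)$ has probability at least $e^{-h'n}$ for all large $n$, almost surely. There are at most $e^{h'n}$ such words, and each determines $m^{(n)}$. Let $U_n$ be the union of the closed balls of radius $e^{-\lambda'n}$ around these values of $m^{(n)}$. Then, almost surely,
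\[
m_0\in S:=\bigcup_jS_j,\qquad\text{where }S_j=\bigcap_{n\ge j}U_n\text{ is compact}.
\]

Fix $m\in\PP$, an index $j$, and $\delta,\Lambda>0$. Suppose that $\max_i\Lip(\varphi_i)\le\Lambda$, and that some $m'\in S_j$ with $\|m-m'\|_*\ge\delta$ has the same moments as $m$. Then, for every large $n$, one of the centers $m''$ of $U_n$ satisfies
\[
\|m-m''\|_*\ge\delta/2\qquad\text{and}\qquad|\la\varphi,m-m''\ra|\le\Lambda e^{-\lambda'n}.
\]
By \eqref{small}, this has probability at most $e^{h'n}(2\Lambda e^{-\lambda'n}/\delta)^k$, which tends to zero. Take a countable union over $j,\delta,\Lambda$. We conclude that, for each $m$ and almost every $\varphi$, no point of $S\setminus\{m\}$ has the same moments as $m$.

The exceptional pairs $(\varphi,m)$ form a countable union of closed subsets of $C(D;\R^k)\times\PP$, so Fubini's theorem applies. For almost every $\varphi$, the moment map is therefore injective on a Borel set that contains $m_0$ almost surely. By the Lusin--Souslin theorem, an injective Borel map between standard Borel spaces has Borel image and Borel inverse \cite[Corollary 15.2]{Kechris}. Hence there is a Borel map $\Psi$ with $\Psi(s_0)=m_0$ almost surely. By stationarity, $\Psi(s_t)=m_t$ for all $t$. Now define $\Gamma$ and $\hat\ell$ by \eqref{decode}.
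\end{proof}

The lower bounds use two more lemmas. The first realizes given linear dynamics as an equilibrium, by a device of Boldrin and Montrucchio \cite{BM}.

\begin{lemma}\label{realize}
Let $(Z_t)_{t\geq1}$ be i.i.d., and let $b$ be Lipschitz in $z$, uniformly in $e$. Let $B$ be a $d\times d$ matrix with $\|B\|\le1$ and $BD+b(z,e)\subset D$ for all $z,e$. Let $\pi:\PP\to\R$ be $1$-Lipschitz. Then there is a game satisfying (A1) and (A2) whose equilibrium obeys
\[
X_{t+1}=BX_t+b(Z_{t+1},\eps_{t+1}),\qquad\alpha_t=(X_t,\pi(m_t)).
\]
If $\varphi$ aggregates this equilibrium exactly, then for all $t,\tau\ge0$ the price $\pi(m_{t+\tau})$ is almost surely a Borel function of $(s_t,Z_t,\dots,Z_{t+\tau})$.
\end{lemma}

\begin{lemma}\label{rank}
Let $O\subset\R^n$ be open and nonempty, and let $k<n$. A $C^1$ map $\Phi:O\to\R^k$ is not injective on any subset of $O$ of full Lebesgue measure.
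\end{lemma}

\begin{proof}[Proof of Theorem \ref{entropy}(ii)]
Apply Lemma \ref{realize} with $d=n$ and $Be_i=2^{-1/n}e_{i+1}$, the indices being taken modulo $n$. Let $Z_t$ be uniform on $\{0,1\}$, and let $b(z,\eps)=ze_1+\eps$, where $\eps$ has a smooth compactly supported density. Take $\pi(m)=\la x_1,m\ra$, and let $D$ be a large cube centered at the origin. Then (B1) holds, $h=\log2$, and \eqref{contract} holds with $\lambda=(\log2)/n$.

In the stationary regime, $m_0$ is the translate of a fixed smooth density by $u=\sum_{j\ge0}Z_{-j}B^je_1$. Hence $s_0=\Phi(u)$ with $\Phi$ smooth, for any bounded Borel $\varphi$. Since $B^n=\frac12I$, the coordinates of $u$ are
\[
u_{i+1}=2^{-i/n}\sum_{l\ge0}2^{-l}Z_{-i-nl},\qquad0\le i<n .
\]
Condition on the event $Z_0=\dots=Z_{n-1}=0$. Then $u$ is uniform on a box in $\R^n$. On this event, the prices $\pi(m_\tau)$ for $0\le\tau<n$ equal $e_1\cdot B^\tau u$ up to an additive constant, so they determine $u$. If $\varphi$ aggregates exactly, these prices are almost surely functions of $s_0$. Thus $\Phi$ is injective on a subset of full measure of the box, and Lemma \ref{rank} gives $k\ge n$.
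\end{proof}

\subsection{A Continuum of Shocks}

\begin{theorem}[Approximate aggregation]\label{approx}
\emph{(i)} Let $\Zs\subset\R^q$ carry the Euclidean metric, and assume (B1). For every $\lambda>0$ there is $\lambda'>0$ such that, for almost every sequence $(\varphi_i)$ and all large $k$,
\begin{equation}\label{super}
m,m'\in\cK_k,\quad\max_{i\le k}|\la\varphi_i,m-m'\ra|\le e^{-\lambda'k}\quad\Longrightarrow\quad W_1(m,m')\le e^{-\lambda k}.
\end{equation}
For these $k$ there are Borel maps $\Gamma$ and $\hat\alpha$ for which the two errors in Theorem \ref{exact}(c) are at most $Ck^2e^{-\lambda k}$. This holds for every initial law, every sequence of shocks and every $t\ge k$.

\emph{(ii)} There is a game satisfying (A1), (A2) and (B1), with $d=q=1$, in which no bounded Borel $\varphi$ aggregates the equilibrium exactly, whatever $k$ and $m_0$ are.
\end{theorem}

\begin{proof}
(i) Fix $\chi>32q\sigma\lambda$ and put $r_n=R_0e^{-\chi n}$. Let $N(n)$ be the least number of sets of diameter at most $r_n$ that cover $\cK_n$. Under (B1) we may use \eqref{split} with $\theta_1=e^{-\chi}/2$.

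Since $T$ is Lipschitz in $(z,z')$, we can partition $\Zs^2$ into at most $Ce^{2q\chi(n+1)}$ cells, on each of which $T_{z,z'}(m)$ varies by at most $r_{n+1}/4$, uniformly in $m$. Apply \eqref{split} at one point of each cell. This gives $N(n+1)\le CN_0e^{2q\chi(n+1)}N(n)$, and hence
\[
\log N(n)\le C_\chi n+2q\chi n^2 .
\]

Now let $n=\lfloor k/(16q)\rfloor$. Apply Lemma \ref{sep}(ii) to $\cK_n$ with $\Lambda=k^2$ and $\delta=e^{-\chi n/2}$. The logarithm of the exceptional probability is at most
\[
2C_\chi n+4q\chi n^2+k\log(3R_0k^2)-\tfrac12\chi nk\le-\tfrac14\chi nk+O(k\log k).
\]
So these probabilities are summable in $k$. Also $\mathbb P(\Lip(\varphi_i)>i^2)\le C/i^2$, so almost surely $\max_{i\le k}\Lip(\varphi_i)\le k^2$ for all large $k$.

By Lemma \ref{sep}(i), almost surely and for all large $k$, two measures in $\cK_n$ whose moments differ by at most $r_n$ are within $W_1$-distance $Ce^{-\chi n/(2\sigma)}\le e^{-\lambda k}$. Since $\cK_k\subset\cK_n$, this proves \eqref{super} with any $\lambda'>\chi/(16q)$.

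Choose a finite subset of $\cK_k$ whose moments are $e^{-\lambda'k}$-dense in $\la\varphi,\cK_k\ra$. Let $\Psi(s)$ be the first element of this subset whose moments are closest to $s$. For $t\ge k$ we have $m_t\in\cK_k$, so $W_1(\Psi(s_t),m_t)\le e^{-\lambda k}$. The maps \eqref{decode} then have the stated errors.

(ii) Apply Lemma \ref{realize} with $D=[-5,5]$, $B=1/2$ and $\pi(m)=\la e^{x-5},m\ra$. Let $Z_t$ be uniform on $[1/2,3/2]$, and let $b(z,\eps)=z\eps'+\eps''$. Here $\eps'=\pm1$ with equal probabilities, and $\eps''$ is independent of $\eps'$, with a smooth density supported in $[-1,1]$. Then (B1) holds, and
\[
\log\pi(m_t)=c_t+\sum_{i=1}^t\log\cosh\big(2^{-(t-i)}Z_i\big)
\]
with deterministic constants $c_t$.

Suppose that $\varphi:D\to\R^k$ aggregates exactly. Let $n=k+2$ and $v=(v_0,\dots,v_{n-1})=(Z_n,\dots,Z_1)$. The measure $m_n$ is a finite mixture of translates of a fixed smooth density, and the translations are linear in $v$. Thus $(s_n,Z_n)=\Phi(v)$ for a smooth map $\Phi$ into $\R^{k+1}$. The later shocks are independent of $v$. By Lemma \ref{realize} and Fubini's theorem, each function
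\[
F_\tau(v)=\sum_{j=0}^{n-1}\log\cosh\big(2^{-\tau-j}v_j\big),\qquad\tau\ge0,
\]
is almost everywhere equal to a function of $\Phi(v)$.

At $v=(1,\dots,1)$ we have $\partial F_\tau/\partial v_j=\psi(2^{-\tau-j})$, where $\psi(u)=u\tanh u$. Suppose that $w\in\R^n$ is orthogonal to all these gradients. Then the analytic function $\sum_jw_j\psi(2^{-j}u)$ vanishes at every $u=2^{-\tau}$, so it vanishes identically. Comparing Taylor coefficients, the polynomial $\sum_jw_jy^j$ vanishes at $y=2^{-p}$ whenever $\psi^{(p)}(0)\ne0$. There are infinitely many such $p$, so $w=0$.

Hence $n$ of the functions $F_\tau$ form a diffeomorphism on a neighborhood $O$ of $(1,\dots,1)$. It follows that $\Phi$ is injective on a subset of $O$ of full measure. Since $k+1<n$, this contradicts Lemma \ref{rank}.
\end{proof}

\section{Main Lemmas}\label{lemmas}

We prove the five lemmas of Section \ref{main} in the order in which they were stated.

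\subsection{Proof of Lemma \ref{squeeze}}

\emph{Case (B1).} Fix $z,z'$, and let $Y(m)$ be the law of $A(z')\alpha^*(\xi,m,z)$ for $\xi\sim m$. The map $Y$ is $L_T$-Lipschitz. Its values are supported in a closed ball $O$ that does not depend on $z,z'$.

For a $1$-Lipschitz function $f$ on $\R^d$, put $f_{z'}(u)=\int f(u+v)\rho_{z'}(v)\,dv$. Then $\la f,T_{z,z'}m\ra=\la f_{z'},Y(m)\ra$. Moreover
\[
|\nabla f_{z'}|\le1,\qquad|\nabla f_{z'}(u+y)-\nabla f_{z'}(u)|\le\|\rho_{z'}(\cdot-y)-\rho_{z'}\|_{L^1}.
\]
By (B1) and the Arzel\`a--Ascoli theorem, these gradients form a precompact subset of $C(O;\R^d)$ as $f$ and $z'$ vary. So we can choose $f^1,\dots,f^M$ among the functions $f_{z'}$ such that each $f_{z'}$ satisfies $\Lip_O(f_{z'}-f^i)\le\theta/L_T$ for some $i$. Therefore
\[
\la f,T_{z,z'}m-T_{z,z'}m'\ra\le\theta\,W_1(m,m')+\max_i|\la f^i,Y(m)-Y(m')\ra| .
\]
Take the supremum over $f$, and set $\Pi_{z,z'}(m)=(\la f^i,Y(m)\ra)_{i\le M}$.

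\medskip\noindent\emph{Case (B2).} The idea is that prices in the distant future have little effect on the current action. Put
\[
U(x,m,z)=\ell_x(x,\alpha^*(x,m,z),m,z).
\]
Lemma \ref{lyap}, applied at $t=0$ to two players facing the same flow, shows that $U$ is monotone in $x$. By \eqref{euler}, the point $\alpha^*(x,m,z)$ solves the variational inequality on $K$ for the map
\[
a\longmapsto\ell_a(x,a,m,z)+\beta\,\E\Big[A(Z_1)^\top U\big(A(Z_1)a+b(Z_1,\eps_1),\,T_{z,Z_1}m,\,Z_1\big)\Big],
\]
where $Z_0=z$. The second term is monotone in $a$, so the map is $\kappa$-strongly monotone. The estimate \eqref{stab}, used in $\R^{d'}$, shows that $\alpha^*$ is $(\gamma/\kappa)$-Lipschitz in $x$.

Let $(m_t)$ and $(m_t')$ be the equilibrium flows from $(m,z)$ and $(m',z)$. Define
\begin{gather*}
e_t=L|\pi(m_t)-\pi(m_t')|,\qquad u_t=\sup_x|U(x,m_t,Z_t)-U(x,m_t',Z_t)|,\\
v_t=\sup_x|\alpha^*(x,m_t,Z_t)-\alpha^*(x,m_t',Z_t)| .
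\end{gather*}
From \eqref{T} we have
\begin{equation}\label{Tbound}
W_1(T_{z,z'}m,T_{z,z'}m')\le\theta_0W_1(m,m')+Lv_0 .
\end{equation}
The estimate \eqref{stab} and the definition of $U$ give
\[
\kappa v_t\le e_t+\beta\bar A\,\E[u_{t+1}\,|\,\G_t],\qquad u_t\le e_t+\gamma v_t .
\]
Since $(v_t)$ is bounded, iteration yields
\begin{equation}\label{series}
v_0\le\frac1\kappa\sum_{t\ge0}(\beta\theta_0)^t\big(\E e_t+\beta L\,\E e_{t+1}\big).
\end{equation}

By \eqref{lipflow}, $\E e_t\le LC_0\beta^{-t/2}W_1(m,m')$. So the terms of \eqref{series} with $t\ge t_0$ contribute at most
\[
\frac{(1+L)LC_0\,\theta_0^{t_0}}{\kappa(1-\theta_0)}\,W_1(m,m').
\]
Choose $t_0$ so that this is at most $(1-\theta_0)W_1(m,m')/(2L)$. The choice depends only on $L,c,\kappa,\theta_0$.

Let $P(m)$ be the list of the prices $\pi(m_t)$ for all $t\le t_0$ and all histories $(z_1,\dots,z_t)\in\Zs^t$. It has $M=n_\pi\sum_{t\le t_0}(\#\Zs)^t$ entries, and the entries at date $t$ are $L_T^t$-Lipschitz in $m$. The terms of \eqref{series} with $t<t_0$ contribute at most $\kappa^{-1}t_0(1+L)L\,|P(m)-P(m')|$. By \eqref{Tbound}, the lemma holds with $\Pi_{z,z'}=\kappa^{-1}t_0(1+L)L^2P$. \qed

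\subsection{Proof of Lemma \ref{sep}}

(i) The first inequality follows from $|\la e^{\mathrm ij\cdot x/R},m-m'\ra|\le|j|\,W_1(m,m')/R$.

For the second, embed $D$ isometrically in the torus $\R^d/(2\pi R\,\mathbb Z)^d$. There $\|\cdot\|_*$ is equivalent to the $H^{-\sigma}$ norm. Let $f$ be $1$-Lipschitz on $D$ and vanish at some point. Extend it to a $1$-Lipschitz function on the torus, and mollify it at scale $\epsilon\in(0,1]$. The result is within $C\epsilon$ of $f$ uniformly, and its $H^\sigma$ norm is at most $C\epsilon^{1-\sigma}$. Hence
\[
W_1(m,m')\le C\epsilon+C\epsilon^{1-\sigma}\|m-m'\|_* .
\]
Optimizing over $\epsilon$ gives the claim. For densities bounded in $H^p$, interpolation gives
\[
W_1(m,m')\le C\|m-m'\|_{L^2}\le C_p\|m-m'\|_*^{p/(p+\sigma)},
\]
and $p$ is arbitrary.

(ii) Choose a representative in each covering set. Exclude the event that two representatives at $\|\cdot\|_*$-distance at least $\delta$ have moments within $3\Lambda r$ of each other. By \eqref{small}, this event has probability at most $N^2(3\Lambda r/\delta)^k$.

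If the moments of $m,m'\in S$ differ by at most $r$, then those of their representatives differ by at most $r+2\Lambda r\le3\Lambda r$. So the representatives are at $\|\cdot\|_*$-distance less than $\delta$. Part (i) now gives $\|m-m'\|_*\le\delta+Cr$. \qed

\subsection{Proof of Lemma \ref{patient}}

Realize the two equilibria on one probability space with the same noises. Put $x_t^2=\E|\Delta X_t|^2$ and $y_t^2=\E|\Delta\alpha_t|^2$. By (A1), Young's inequality and Lemma \ref{lyap},
\[
Q_t\le Lx_t(2x_t+y_t)\le\Big(2L+\frac{L^2}{2c}\Big)x_t^2+\frac12Q_t .
\]
Thus $Q_t\le(4L+L^2/c)x_t^2$. Since $x_{t+1}\le Ly_t$, we get $cy_t^2\ge c_1Q_{t+1}$. Lemma \ref{lyap} then gives $Q_t\ge(\beta+c_1)Q_{t+1}$. Consequently
\[
\E\,W_1(m_{t+1},m_{t+1}')^2\le L^2y_t^2\le\frac{L^2}c\,(\beta+c_1)^{-t}Q_0,
\]
and $Q_0$ is bounded uniformly in the initial data. \qed

\subsection{Proof of Lemma \ref{realize}}

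Let $I$ be a nondegenerate compact interval that contains $\pi(\PP)$. Take $K=D\times I$, write actions as $(a,a_0)$, and set $A(a,a_0)=Ba$ and $\beta=1/4$. Define
\[
\ell=\tfrac12|a-x|^2+\tfrac12\big(a_0-\pi(m)\big)^2+\tfrac12|x|^2-\tfrac18\,\E|Ba+b(Z_1,\eps_1)|^2 .
\]
Assumption (A1) is clear. The left side of (A2) is
\[
\E\Big[|\Delta a-\Delta x|^2+|\Delta x|^2-\tfrac14|B\Delta a|^2+|\Delta a_0|^2-\Delta\pi\,\Delta a_0\Big].
\]
We have $|\Delta\pi|^2\le\E|\Delta x|^2$ and $|\Delta a-\Delta x|^2+\frac12|\Delta x|^2\ge\frac13|\Delta a|^2$. So the expression is at least $\E\big[\frac1{12}|\Delta a|^2+\frac12|\Delta a_0|^2\big]$, which gives (A2).

For every control, the last two terms of $\ell$ telescope in $J$ and contribute $\frac12\E|X_0|^2$. The optimal action is therefore $(X_t,\pi(m_t))$.

Finally, the difference of the values of $\ell$ at two distinct points $a_0$ determines $\pi(m)$. So the second identity in \eqref{closure} makes $\pi(m_{t+\tau})$ a Borel function of $(s_{t+\tau},Z_{t+\tau})$. Iterating the first identity completes the proof. \qed

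\subsection{Proof of Lemma \ref{rank}}

The rank of the derivative of $\Phi$ is constant near a point where it is maximal, and it is smaller than $n$. By the constant rank theorem, there are local $C^1$ coordinates in which $\Phi$ does not depend on the last coordinate. By Fubini's theorem, a set of full measure contains two points that differ only in that coordinate. \qed

\section{Summary and Conclusions}\label{summary}

We have shown that rational expectations are compatible with a finite-dimensional state in a broad class of nonlinear games with common noise. With finitely many shocks, finitely many generic moments follow an exact H\"older continuous law of motion. The same law is asymptotically exact from every initial distribution. For patient players in the stationary regime, the number of moments is governed by the ratio $h/\lambda$. With a continuum of shocks, exactness can fail, but under (B1) the error is super-exponentially small in the number of moments.

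The proof of Theorem \ref{exact} uses the game only through the Lipschitz bounds of Section \ref{motion} and Lemma \ref{squeeze}. It therefore applies to non-monotone models whenever a Lipschitz recursive equilibrium is known to exist and (B1) holds. It also allows dynamics $x'=ra+w\eps$ on a compact state space, as in the savings model of \cite{KS} with i.i.d.\ absolutely continuous income risk. Here the return $r$ and the wage $w$ are Lipschitz functions of $m$, and $w$ is bounded away from zero. In the proof of Lemma \ref{squeeze} one lets the density range over the laws of $w\eps$, and adds a multiple of $w$ to $\Pi$. We do not prove that a Lipschitz recursive equilibrium exists in that model, so for it the conclusion is conditional.

There are other limitations. The moments are generalized moments, and the law of motion is nonlinear, so we do not justify a log-linear rule in the mean. The bound $d_*$ can be large. Theorem \ref{approx} measures errors along the true equilibrium, and does not describe an economy in which all players use the approximate rule. Finally, our arguments use discrete time and do not cover Brownian common noise.

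\end{document}
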